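# Seeing magnetic fields with a gas that moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spinor Bose–Einstein condensate can record a picture of a magnetic field, but its spin excitations move during the exposure. I determine the best sensitivity of such a microscope within the linear theory of fluctuations. A sum rule limits the information in the picture, summed over spatial frequencies. It holds for arbitrary uniform spin control, squeezing and repeated in-situ imaging. For atoms of spin $F$, mass $m$, gyromagnetic ratio $\gamma$ and areal density $n$, the optimal sensitivity at pixel area $A$ and unit duty cycle is $\hbar/(2F^2\gamma^2mnA^2)$. I construct protocols that approach this value at every resolution and exposure time. At micron resolution, a simple sweep lowers the single-shot variance about a thousandfold relative to Larmor precession. Two magnon lenses then allow squeezing to surpass the limit at all spatial frequencies together.

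## 1. A sensor made of moving atoms

One likes to think of an atomic magnetometer as a sheet of small clocks, each reporting the field where it sits. The picture is a good one for spins fixed in a solid. In a superfluid, a twist in the magnetization travels away as a spin wave. Anyone who wants both a long exposure and a sharp image must decide what to do about this motion.

This article is about how well that can be done. My starting point is Stamper-Kurn's proposal for a magnetic microscope made from a thin layer of spinor gas [1]. With measurement time $\tau$ and duty cycle $D$, its projected sensitivity is

$$
S_0(A)=\frac{1}{\gamma^2 nA\tau D}. \tag{1}
$$

This expression treats the atoms as independent and stationary.

Both assumptions have been examined before. Vengalattore *et al.* [2] demonstrated the microscope and observed the spreading of an imprinted Larmor phase. They estimated that free precession is useful only for $\tau\lesssim mA/\hbar$, which turns Eq. (1) into an $A^{-2}$ law, and they suggested pinning the atoms in a lattice. Sau *et al.* [3] showed that spin mixing squeezes many spatial modes and proposed using this for imaging below shot noise. They also found that the squeezed quadrature varies with wavevector. Later experiments realized squeezed magnetometry with an array of separate condensates [4], a scanning microscope based on the condensate density [5], and a single-domain sensor with energy resolution below $\hbar$ [6]. To my knowledge, the optimum for a whole image, with both motion and squeezing allowed, has not been found.

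I show that, for spatially uniform control and in-situ imaging, this optimum is

$$
\boxed{\;S_*(A)=\frac{\hbar}{2F^2\gamma^2\,m\,n\,A^2D}=\frac{\hbar\tau}{2F^2mA}\,S_0(A).\;} \tag{2}
$$

No protocol in this class does better, and for every $A$ and $\tau$ there are protocols that come arbitrarily close. For large pixels, Eq. (2) improves on Eq. (1) by a factor proportional to $A$. For small pixels, it shows that no amount of uniform squeezing can restore Eq. (1).

Related tradeoffs between sensitivity and temporal bandwidth are known [7–10]. Those bounds allow arbitrary measurements, and they become weaker as the probe becomes more strongly entangled or squeezed. The bound found here concerns the measurement that a camera makes, and it does not depend on the degree of squeezing.

The argument draws on both materials science and atomic physics. After describing the microscope (Sec. 2), I treat the information in an image as the absorptive part of a response function and derive its sum rule (Sec. 3). I then use resonant spin control to reach the limit (Sec. 4) and magnon optics to pass it (Sec. 5). Section 6 gives numbers for rubidium.

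## 2. Imaging protocols

### 2.1 Fluctuations of a uniform layer

Consider a condensate that is uniform in a plane and has contact interactions. Its normalized spinor is $\zeta(t)$, and its areal density never exceeds $n$. For a time $\tau$ it is exposed to a weak static field $b(\boldsymbol\rho)$ along the bias axis.

Throughout, I work to linear order in $b$ and in the fluctuations about the condensate. This is the Bogoliubov description used for magnons and spin mixing in Refs. [1,3]. I neglect dipolar interactions and take the layer to be large enough that its wavevectors are continuous.

By a *uniform protocol* I mean any sequence of the following operations.

*Control:* One may apply rf and microwave fields, quadratic Zeeman shifts and changes of the contact interactions. These have arbitrary time dependence, including instantaneous pulses, but are the same everywhere in the plane. Spin-mixing squeezing and amplifying echoes are included.

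*Imaging:* One may take any number of in-situ, in-focus images against a bright uniform background. The fluctuation of such an image is a local quadrature of the probe light or of an atomic field. This describes dispersive imaging, as well as absorptive imaging after a spin rotation or partial transfer [1]. Squeezing produced by the measurement is included.

Probe pulses and loss reservoirs are represented by auxiliary bosonic fields that couple locally to the atoms. All detection can then be deferred to the end.

Expand every field, and also $b$, in real orthonormal standing waves. Uniform local couplings do not mix these waves. For one wave of wavenumber $k$, collect the quadratures of all $\nu$ atomic and auxiliary components into $z=(x_1,\dots,x_\nu,p_1,\dots,p_\nu)^T$, with $[x_i,p_j]=i\delta_{ij}$. Writing $b$ for the field amplitude in this wave, we have

$$
\frac H\hbar=\frac12z^T\big[\varepsilon P+M(t)\big]z+b\,f(t)^Tz,\qquad \varepsilon=\frac{\hbar k^2}{2m}. \tag{3}
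$$

Here $P$ projects onto the atomic components. The real symmetric matrix $M(t)$ contains all interactions and controls, and it is independent of $k$.

Linearizing the Zeeman energy $\hbar\gamma\int b\,\Psi^\dagger F_z\Psi\,d^2\rho$ gives $f=\gamma\sqrt{2n(t)}\,(\mathrm{Re}\,F_z\zeta,\ \mathrm{Im}\,F_z\zeta)$ on the atomic components and zero elsewhere. Therefore

$$
Pf=f,\qquad \|f\|^2\equiv\int_0^\tau|f|^2dt\le f_0^2\tau,\qquad f_0=\gamma F\sqrt{2n}. \tag{4}
$$

The fluctuations start in the vacuum, with covariance $\tfrac12\mathbb 1$. The recorded quantities are $Y=Ez(\tau)$, where the real matrix $E$ is also independent of $k$. Because they are measured together, they commute:

$$
EJE^T=0,\qquad J=\begin{pmatrix}0&\mathbb 1\\-\mathbb 1&0\end{pmatrix}. \tag{5}
$$

### 2.2 Sensitivity of an image

The record $Y$ is Gaussian, with mean $b\,s(\varepsilon)$ and a covariance $C(\varepsilon)$ that does not depend on $b$. Its Fisher information is

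$$
I(\varepsilon)=s^TC^{-1}s. \tag{6}
$$

No unbiased estimate of $b$ has variance below $1/I$, and weighted least squares attains this variance in a single shot.

An image containing all wavevectors $k\le K$ has $K^2/4\pi$ independent real amplitudes per unit area. Its pixel area is thus $A=4\pi/K^2$. Since $d^2k/(2\pi)^2=(m/2\pi\hbar)\,d\varepsilon$ after angular integration, these amplitudes are spread evenly over the band

$$
0\le\varepsilon\le W,\qquad W=\frac{2\pi\hbar}{mA}. \tag{7}
$$

The single-shot variance of the reconstructed field at a point, and the corresponding sensitivity, are

$$
V(A)=\frac1{AW}\int_0^W\frac{d\varepsilon}{I(\varepsilon)},\qquad S(A)=\frac\tau D\,V(A). \tag{8}
$$

Equation (1) corresponds to the constant value $I=\gamma^2n\tau^2$.

For comparison, take Larmor precession of a transversely magnetized $F=1$ condensate at zero quadratic shift. The driven magnon has $H/\hbar=\varepsilon(x^2+p^2)/2+b\gamma\sqrt n\,x$, and the Larmor phase measures $p$. Integrating the equations of motion gives

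$$
I_L(\varepsilon)=2\gamma^2n\,\frac{\sin^2\varepsilon\tau}{\varepsilon^2},\qquad V_L(A)\ge\frac{W^2}{6\gamma^2nA}\quad\text{for every }\tau. \tag{9}
$$

A mode stops gaining information after a time of order $1/\varepsilon$.

## 3. A sum rule for the information in an image

I now show that every model of the form (3)–(5) obeys

$$
\int_{-\infty}^{\infty}I(\varepsilon)\,d\varepsilon\le2\pi\|f\|^2. \tag{10}
$$

Equality holds if the atoms meet the auxiliary fields only at the final readout and a complete set of $\nu$ commuting quadratures is recorded. Negative $\varepsilon$ corresponds to no physical wave, but Eq. (3) defines $I$ there as well.

The analytic method comes from the Weyl theory of canonical differential systems [11]. The step that makes it useful here is the identification of $I$ with the imaginary part of an analytic function.

### 3.1 Information as a response function

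Recording more quadratures cannot reduce $I$, so we may enlarge $E$ to a $\nu\times2\nu$ matrix of rank $\nu$ that still satisfies Eq. (5). Its kernel is then the range of $JE^T$. It follows that $w^\dagger Jw=0$ for every complex vector with $Ew=0$.

For complex $\varepsilon$, consider the classical boundary-value problem

$$
\dot w=J\big[(\varepsilon P+M)w+f\big],\qquad w(0)=\begin{pmatrix}\xi\\-i\xi\end{pmatrix},\qquad Ew(\tau)=0, \tag{11}
$$

with $\xi\in\mathbb C^\nu$ to be determined. Define the response

$$
u(\varepsilon)=\int_0^\tau f^Tw\,dt .
$$

Because $M$ is real and symmetric, it cancels from the derivative

$$
\frac d{dt}\,w^\dagger Jw=-2i\,(\mathrm{Im}\,\varepsilon)\,|Pw|^2+2i\,\mathrm{Im}(f^Tw).
$$

An instantaneous pulse is a real symplectic map and leaves $w^\dagger Jw$ unchanged. The initial value of $w^\dagger Jw$ is $-2i|\xi|^2$, and its final value is zero. Hence

$$
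\mathrm{Im}\,u=|\xi|^2+(\mathrm{Im}\,\varepsilon)\,\|Pw\|^2. \tag{12}
$$

Three facts follow.

*The response is analytic.* Let $R=(R_x\ \ R_p)$ be $E$ times the propagator of the undriven equation, and put $Q=R_x-iR_p$. The final condition in Eq. (11) reads $Q\xi+s=0$. Both $Q$ and $s$ are entire functions of $\varepsilon$.

If $Q\xi=0$ with $\mathrm{Im}\,\varepsilon\ge0$, then Eq. (12) with $f=0$ forces $\xi=0$. Thus $Q$ is invertible there, and Eq. (11) has a unique solution. The function $u$ is analytic in a neighborhood of the closed upper half-plane and has $\mathrm{Im}\,u\ge0$ on that half-plane.

*The response decays.* Since $Pf=f$, Eq. (12) gives $(\mathrm{Im}\,\varepsilon)\|Pw\|^2\le|u|\le\|f\|\,\|Pw\|$. Therefore

$$
\|Pw\|\le\frac{\|f\|}{\mathrm{Im}\,\varepsilon},\qquad |u|\le\frac{\|f\|^2}{\mathrm{Im}\,\varepsilon}. \tag{13}
$$

*Its absorptive part is the information.* For real $\varepsilon$ the propagator is real and symplectic, so $RJR^T=EJE^T=0$. This says that $R_xR_p^T=R_pR_x^T$, and hence $QQ^\dagger=RR^T=2C$. Consequently

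$$
I(\varepsilon)=2\,|Q^{-1}s|^2=2|\xi|^2=2\,\mathrm{Im}\,u(\varepsilon). \tag{14}
$$

Now I use the Herglotz representation [11]. A function analytic on the closed upper half-plane, with nonnegative imaginary part, satisfies

$$
\mathrm{Im}\,u(iy)=\kappa y+\frac y\pi\int_{-\infty}^\infty\frac{\mathrm{Im}\,u(\varepsilon)}{\varepsilon^2+y^2}\,d\varepsilon\qquad(y>0)
$$

for some $\kappa\ge0$. Equation (13) requires $\kappa=0$. Multiplying by $y$ and using monotone convergence, we obtain

$$
\int_{-\infty}^\infty I\,d\varepsilon=2\pi\lim_{y\to\infty}y\,\mathrm{Im}\,u(iy)\le2\pi\|f\|^2. \tag{15}
$$

This proves Eq. (10).

For the equality statement, suppose that $M$ does not couple atomic and auxiliary components. Choose a smooth real $g(t)=Pg(t)$ that vanishes near the endpoints and near any pulses, and set $h=Mg+J\dot g$. Then $-g/\varepsilon$ solves Eq. (11) with source $g+h/\varepsilon$. Applying Eq. (13) to the difference of the two solutions gives

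$$
\Big|\,y\,u(iy)-i\!\int_0^\tau\! f^Tg\,dt\,\Big|\le\|f\|\Big(\|f-g\|+\frac{\|h\|}{y}\Big).
$$

Letting $y\to\infty$ and then $g\to f$ shows that the limit in Eq. (15) equals $\|f\|^2$.

### 3.2 The limit on sensitivity

Keeping only the physical values $\varepsilon>0$, Eqs. (4) and (10) give

$$
\int\frac{d^2k}{(2\pi)^2}\,I\ \le\ \mathcal B\equiv\frac{2F^2\gamma^2nm\tau}{\hbar}. \tag{16}
$$

Squeezing can move information between spatial frequencies, but it cannot raise the total above $\mathcal B$. By the Cauchy–Schwarz inequality,

$$
\int_0^W\frac{d\varepsilon}{I}\ge\frac{W^2}{\int_0^WI\,d\varepsilon}\ge\frac{W^2}{2\pi f_0^2\tau}.
$$

Inserting this in Eq. (8) yields $S(A)\ge S_*(A)$.

The bound also covers several situations not displayed in Eq. (3).

*Continuous probing and loss:* These are limits of many weak couplings to fresh auxiliary fields. The bound does not depend on $\nu$, so Fatou's lemma carries it to the limit. Detector noise and a finite aperture only discard information.

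*Equilibrium initial states:* For each $\varepsilon>0$, the ground state of an energetically stable condensate is the limit of states obtained by slowly turning on $M$ with $f=0$. Such a ramp adds nothing to $\|f\|^2$, so Fatou's lemma applies again. Thermal excitations increase the covariance and reduce $I$.

*Feedback:* Suppose that later uniform settings depend on earlier images. The information in each new Gaussian record, conditioned on the previous records, depends only on the settings used so far. The chain rule for Fisher information therefore expresses $I$ as an average over fixed protocols, each of which obeys Eq. (16).

## 4. Reaching the limit with resonant magnons

To approach $S_*$ we must make $|f|$ as large as possible and spread the information evenly over the band (7).

The first requirement is met by $\zeta=(|F\rangle+|{-F}\rangle)/\sqrt2$. The field couples this state to $\chi=(|F\rangle-|{-F}\rangle)/\sqrt2$. In the frame rotating at the Larmor frequency, magnons in the state $\chi$ obey

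$$
\frac H\hbar=\frac{\varepsilon+q(t)}2\,(x^2+p^2)+c\,x^2+bf_0x. \tag{17}
$$

Here $\hbar q$ is an applied energy shift of $\chi$ relative to $\zeta$. The interaction involves only $x$, which is proportional to the local $F_z$, because collisions conserve magnetization.

For $F=1$, the states $\zeta$ and $\chi$ are polar states along two transverse axes, and $\hbar c=c_1^{(1)}n_{3D}$ is the usual spin-dependent interaction energy. The control $q$ is a quadratic Zeeman shift along the axis of $\zeta$. It can be made by placing short pulses of the ordinary quadratic shift between rf $\pi/2$ pulses.

### 4.1 Sweeping through the spin-mixing instability

Choose $q(t)=-c-\alpha t$, with $\alpha=W/\tau$, so that each spatial frequency comes into resonance in turn. At the end, divide the magnon amplitude equally between two internal states, and image $x$ in one and $p$ in the other. Kunkel *et al.* have demonstrated such a spatially resolved joint readout [12]. It adds $\tfrac12\mathbb 1$ to the covariance of $(x,p)$.

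I claim that, away from the ends of the band, the information tends to

$$
I=\frac{2\pi f_0^2}{\alpha}, \tag{18}
$$

whatever the value of $c$. The limit is $W\to\infty$ at fixed $\alpha$ and $c$. In dimensionless terms, $W\tau\to\infty$ at fixed $c^2\tau/W$.

With $a=(x+ip)/\sqrt2$ and $\Delta=\varepsilon-\alpha t$, the equation of motion is

$$
i\dot a=\Delta a+ca^\dagger+bf_0/\sqrt2 .
$$

Wherever $|\Delta|\ge\delta_0\equiv2|c|+\sqrt\alpha$, define

$$
\tanh2\theta=\frac c\Delta,\qquad\Omega=\frac\Delta{\cosh2\theta},\qquad\sigma=\frac{f_0e^{-\theta}}{\sqrt2\,\Omega}.
$$

The operator $\tilde a=a\cosh\theta+a^\dagger\sinh\theta+b\sigma$ then obeys

$$
\dot{\tilde a}=-i\Omega\tilde a+\dot\theta\,\tilde a^\dagger+b(\dot\sigma-\sigma\dot\theta). \tag{19}
$$

The functions $\theta$ and $\sigma$ are $O(1/|\Delta|)$, and their time derivatives are $O(1/\Delta^2)$. Take any time interval on which $|\Delta|\ge\delta\ge\delta_0$. By Gronwall's inequality, the evolution of $a$ over that interval is a phase rotation, up to errors $O(1/\delta)$ in the coefficients of $a$, $a^\dagger$ and $b$. The remaining interval, where $|\Delta|<\delta_0$, has bounded duration. The full evolution is therefore bounded uniformly in $\varepsilon$ and $W$.

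An initial phase rotation leaves the vacuum unchanged, and a final one leaves the information of the joint readout unchanged. The measured covariance is at least $\tfrac12\mathbb 1$, so an error $O(1/\delta)$ in the evolution changes $I$ by $O(1/\delta)$. The information thus converges to a constant $I_\infty$ as both ends of the sweep recede from resonance.

Let $\delta$ now be the distance from $\varepsilon$ to the nearer end of the band. Inside the band, $I=I_\infty+O(1/\delta)$. Outside it, the signal is $O(1/\delta)$, so $I=O(1/\delta^2)$. Near the ends, $I$ is bounded. Integrating and using the equality case of the sum rule, we find

$$
WI_\infty+O(\ln W)=2\pi f_0^2\,W/\alpha .
$$

This establishes Eq. (18). Its independence of the parametric gain is reminiscent of the Brundobler–Elser formula for multistate Landau–Zener transitions [13].

Finally, extend the sweep beyond each end of the band by a margin that is large compared with $\delta_0$ and small compared with $W$. Then $I=(2\pi f_0^2\tau/W)[1+o(1)]$ uniformly on the band, and $S/S_*\to1$. This protocol uses the natural interactions of the gas.

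For $F=1$, comparison with Eq. (9) gives

$$
\frac{V_L}{V_{\rm sweep}}\ge\frac{2\pi}{3}\,W\tau\,[1+o(1)], \tag{20}
$$

for every choice of the Larmor precession time.

### 4.2 Reaching the limit for any pixel size and exposure

The sweep requires $W\tau\gg1$. I remove this restriction by adapting Hamiltonian amplification, which was introduced by Arenz *et al.* and demonstrated by Burd *et al.* [14]. This construction uses the full idealized control of Sec. 2.1: the spin-mixing interaction is applied in brief pulses, with $c=0$ between them.

Spin-mixing pulses and phase shifts generate every symplectic map of $(x,p)$. For $\Lambda\ge1$, consider

$$
\Sigma_\pm=\begin{pmatrix}\sqrt\Lambda&\pm\sqrt{\Lambda-1/\Lambda}\\0&1/\sqrt\Lambda\end{pmatrix}.
$$

Direct multiplication gives

$$
\tfrac12\sum_\pm\Sigma_\pm^T\Sigma_\pm=\Lambda\mathbb 1,\qquad\tfrac12\sum_\pm(1,0)\,\Sigma_\pm=\sqrt\Lambda\,(1,0). \tag{21}
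$$

Apply $\Sigma_+$ at the start. Switch at equal short intervals using the pulses $\Sigma_\mp\Sigma_\pm^{-1}$, and undo the accumulated transformation at the end. The variable $\Sigma_\pm^{-1}z$ is continuous across the pulses. As the interval shrinks, its evolution converges, uniformly on the band, to that generated by the averaged Hamiltonian

$$
\frac{\bar H}\hbar=\Lambda\,\frac{\varepsilon+q(t)}2\,(x^2+p^2)+b\sqrt\Lambda\,f_0x. \tag{22}
$$

This is the sweep of Sec. 4.1 with bandwidth $\Lambda W$, rate $\Lambda\alpha$ and coupling $\sqrt\Lambda f_0$. The value (18) is unchanged, but the condition for reaching it becomes $\Lambda W\tau\gg1$. That condition can be met for any $A$ and $\tau$.

Together with Sec. 3, this proves that the infimum of $S(A)$ over uniform protocols is exactly $S_*(A)$.

The same construction can place the whole budget $\mathcal B$ evenly on any interval of $\varepsilon$. By dividing shots among several intervals, one can approach any nonnegative step function $I(\varepsilon)$ allowed by Eq. (16). The sum rule is therefore the only constraint on the information spectrum at this level of description.

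### 4.3 Holding the gas at the phase transition

For large pixels, a simpler protocol comes close to the optimum without switching the interactions. Critical points of spinor gases have been proposed as a resource for single-mode sensing [15]. Here one can serve a whole image.

Take a ferromagnetic $F=1$ gas, with $c<0$, and hold $q=2|c|-W/2$. With $\eta=\varepsilon-W/2$, Eq. (17) gives

$$
\dot x=(2|c|+\eta)p,\qquad\dot p=-\eta x-bf_0 .
$$

The quadrature $Y(t)=x-2|c|t\,p$ obeys $\dot Y=2|c|t\,bf_0+\eta(p+2|c|t\,x)$. For $|c|\tau\gg1$ and $\eta=O(1/c^2\tau^3)$, one iteration gives

$$
Y(\tau)=|c|\tau^2f_0b+x(0)+\tfrac43c^2\tau^3\eta\,p(0).
$$

The relative corrections to the coefficients are $O(1/|c|\tau)$. To this accuracy, a single image of $Y(\tau)$ yields

$$
\frac1W\int_0^W\frac{d\varepsilon}I=\frac{1+\frac4{27}c^4\tau^6W^2}{2c^2\tau^4f_0^2}.
$$

Choosing $c^2\tau^3W=3\sqrt3/2$, we find

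$$
S\simeq\frac{S_0}{2c^2\tau^2}=\frac{4\pi}{3\sqrt3}\,S_*\approx2.4\,S_*. \tag{23}
$$

A constant quadratic shift thus improves on Eq. (1) by a large factor. No uniform protocol can gain more than a further factor of about 2.4.

## 5. Passing the limit with magnon optics

To do better than $S_*$, we must give up an assumption of the sum rule. Spatial uniformity is a convenient choice, since patterned light can shift the energy of $\chi$ relative to $\zeta$. In this Section I take $c=0$ during the exposure.

### 5.1 Squeezing between two lenses

Sau *et al.* used a position-dependent quadrature to capture the squeezing of one chosen spatial mode [3]. The following construction gives a gain for all modes together. It borrows the parity structure of far-field squeezing that is familiar in quantum imaging [16].

Begin with a pulse that squeezes one quadrature of the magnon field everywhere, reducing its variance by $e^{-2r}$. Then imprint the parabolic phase

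$$
L=\exp(-im\rho^2/2\hbar\tau)
$$

on the magnons, perform the sweep, and imprint $L$ again. Up to a known uniform phase in the first term, the output field is

$$
a_{\rm out}=LUL\,a_{\rm in}+L\beta\,b. \tag{24}
$$

Here $U$ is free propagation for time $\tau$. The operator $\beta$ multiplies each Fourier component by its response to the sweep, so that $2|\beta(\varepsilon)|^2$ is the information of Sec. 4.1.

The kernel of $U$ is $(m/2\pi i\hbar\tau)\exp(im|\boldsymbol\rho-\boldsymbol\rho'|^2/2\hbar\tau)$. The lenses cancel its quadratic terms and leave

$$
(LUL)(\boldsymbol\rho,\boldsymbol\rho')=\frac{m}{2\pi i\hbar\tau}\,e^{-im\boldsymbol\rho\cdot\boldsymbol\rho'/\hbar\tau}. \tag{25}
$$

On even functions this is $-i$ times a real orthogonal transformation. On odd functions it is itself a real orthogonal transformation. All even modes therefore emerge squeezed along one common axis $\varphi$, and all odd modes along $\varphi+\pi/2$. The initial pulse sets $\varphi$.

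Now image the quadrature at a uniform angle $\vartheta$, with $\varphi,\vartheta\in\{0,\pi/2\}$. Both $L$ and $\beta$ preserve parity. Let $b_e$ and $b_o$ be the even and odd parts of the field. The Fisher information, as a quadratic form in $b$, is

$$
4e^{\pm2r}\big\|\mathrm{Re}(e^{-i\vartheta}L\beta b_e)\big\|^2+4e^{\mp2r}\big\|\mathrm{Re}(e^{-i\vartheta}L\beta b_o)\big\|^2 .
$$

The norms are taken over the plane, and the upper signs apply when $\varphi=\vartheta$.

Averaging over the four settings gives $2\cosh(2r)\,\|\beta b\|^2$ per shot. The information at every wavevector is multiplied by $\cosh2r$. For $W\tau\gg1$, therefore,

$$
S(A)\simeq\frac{S_*(A)}{\cosh2r}. \tag{26}
$$

### 5.2 Confining only the magnons

A second route is a variant of the lattice suggested in Ref. [2] and of the array used in Ref. [4]. Divide the layer into square cells of area $A$, using walls that repel $\chi$ but do not act on $\zeta$. The condensate is not compressed, so its three-body loss is unchanged.

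For thin hard walls, the lowest normalized mode of a cell has integral $8\sqrt A/\pi^2$. Tune $q$ to cancel its zero-point frequency, squeeze $p$, and read out $p$ with this mode profile. The information about the mode amplitude is $2f_0^2\tau^2e^{2r}$. For a field that is constant across each cell,

$$
S(A)=\frac{\pi^4}{256F^2}\,e^{-2r}S_0(A). \tag{27}
$$

For $F=1$ this is $0.38\,e^{-2r}S_0$ at any pixel size. Equation (10) still holds, but the discrete spectrum places all the sensing modes at the peak of $I(\varepsilon)$. The price is optical structure finer than a pixel.

## 6. Spatially resolved magnetometry with rubidium

Let us evaluate these formulas for the $^{87}$Rb sensor of Ref. [1]. It has $F=1$, $n_{3D}=3\times10^{14}\,\mathrm{cm^{-3}}$ and thickness $d/4$, where $d$ is its distance from the surface. At $d=1\,\mu$m, $n=75\,\mu\mathrm m^{-2}$. With $\gamma=4.40\times10^{10}\,\mathrm{s^{-1}T^{-1}}$ and $\hbar/m=731\,\mu\mathrm m^2/\mathrm s$,

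$$
S_*(A)\simeq\frac{(50\ \mathrm{pT})^2}{\mathrm{Hz}}\left(\frac{\mu\mathrm m^2}{A}\right)^2\frac{\mu\mathrm m}{d}\,\frac1D. \tag{28}
$$

For $\tau=3$ s, Eqs. (1) and (2) cross at $A\approx1100\,\mu\mathrm m^2$. At $A=1\,\mu\mathrm m^2$, Eq. (1) understates the least possible variance of a uniform, extended sensor by a factor of about 1100.

*Taking a single picture:* For $A=1\,\mu\mathrm m^2$ and $d=1\,\mu$m, the bandwidth is $W=4.6\times10^3\,\mathrm s^{-1}$. By Eq. (9), Larmor precession has a single-shot uncertainty of at least 4.9 nT per pixel. A 0.1 s sweep gives about 0.16 nT, which is nearly a thousandfold reduction in variance.

The sweep stays in the weakly excited regime. With $|c|\approx2\pi\times10\,\mathrm s^{-1}$, the standard pair-creation formula [17] gives $e^{\pi c^2/\alpha}-1\approx0.3$ spontaneous magnons per mode, compared with 75 atoms per pixel. Reconstruction requires knowing the magnon dispersion to a fractional accuracy better than $1/W\tau$, so it would have to be calibrated, for example by contrast interferometry [18].

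At equal duty cycle the advantage is smaller. Equations (8) and (9) give $S=8\ln2\,S_*\approx5.5\,S_*$ for Larmor precession with $W\tau=\pi/2$. Keeping that duty cycle near unity, however, would require a complete new measurement every 0.34 ms.

*Counting surface spins:* Suppose the field is $N_e\,b_1(\boldsymbol\rho)$, where the pattern $b_1$ is known and has an isotropic Fourier transform $\hat b_1(k)$. By Eq. (16), the information about $N_e$ is at most $\mathcal B\max_k|\hat b_1|^2$. Section 4.2 shows that this value can be approached.

With the moment and the bias field normal to the layer, one Bohr magneton gives $\hat b_1=\tfrac12\mu_0\mu_Bke^{-kd}$, which peaks at $k=1/d$. The optimal single-shot uncertainty is therefore

$$
\delta N_e=\frac{2e\,d}{\mu_0\mu_B\sqrt{\mathcal B}}\approx14\left(\frac{d}{\mu\mathrm m}\right)^{1/2}\left(\frac{3\ \mathrm s}{\tau}\right)^{1/2}, \tag{29}
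$$

where $e$ is the base of the natural logarithm. For a uniform layer, this replaces the estimate $0.9\,(d/\mu\mathrm m)^{3/2}$ of Ref. [1].

*Mapping currents:* A divergence-free sheet current $\mathbf j$ at distance $d$ produces a normal field with $|\hat b|=\tfrac12\mu_0e^{-kd}|\hat{\mathbf j}|$. The variance of the reconstructed current is then an integral of $e^{2kd}/I$. By the Cauchy–Schwarz inequality, the best allocation of the budget is $I\propto e^{kd}$, which gives

$$
\delta j=\frac{1+(Kd-1)e^{Kd}}{\pi\mu_0d^2\sqrt{\mathcal B}}. \tag{30}
$$

For $A=1\,\mu\mathrm m^2$, $d=1\,\mu$m and $\tau=3$ s, this is about $0.65\ \mathrm{nA}/\mu\mathrm m$.

## 7. Conclusion

A uniformly controlled quantum fluid, imaged in situ, collects a limited amount of information about a magnetic field pattern. The amount is set by its density, magnetic moment, mass and exposure time. Resonant control and spin mixing can distribute that information as an imaging task requires. Lenses or confinement for the magnons allow the limit to be exceeded.

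These results belong to the linear theory with contact interactions. The lower bound includes atom loss, but the constructions that approach or pass it assume negligible loss and a magnon population small compared with the atom number. Section 4.2 also assumes arbitrarily fast control. Loss and magnon collisions will eventually limit the gains from squeezing, and I have not determined the exact optimum in that regime. Dipolar interactions also deserve attention: they make $M$ depend on wavevector, and so may let a uniform gas escape the sum rule without patterned light.
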